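# Asymptotically saturated orthogonal Latin hypercubes for all admissible run sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Bingham, Sitter and Tang proved that an orthogonal Latin hypercube with $n\ge4$ runs and at least two columns exists if and only if $n\not\equiv2\pmod 4$. They also showed that six columns can be attained for all such $n\ge 11$. We prove that for every sufficiently large $n\not\equiv2\pmod4$ one can attain $n-n^{29/30}$ columns. Since $n-1$ is an upper bound, this determines the maximum asymptotically. For large $n\equiv2\pmod4$ we obtain the same number of columns with every correlation as small as arithmetic permits.

## 1. Introduction

Let $\Lambda_n=\{-\frac{n-1}2,-\frac{n-3}2,\dots,\frac{n-1}2\}$. A *Latin hypercube* with $n$ runs is a matrix whose columns are orderings of $\Lambda_n$. Each column has squared norm $\alpha_n=n(n^2-1)/12$. The hypercube is *orthogonal* if distinct columns have inner product zero. Let $m^*(n)$ be the largest number of columns of an orthogonal Latin hypercube with $n$ runs. All columns have sum zero, so $m^*(n)\le n-1$.

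If $u,v$ are orderings of the same subset of $\Lambda_n$, then $u-v$ is an integer vector with sum zero. Hence $|u-v|^2$ is even, and
$$\langle u,v\rangle\equiv |u|^2\pmod 1. \tag{1}$$
Now $\alpha_n$ is an integer exactly when $n\not\equiv2\pmod4$. We call such $n$ *admissible*.

### Previous results

Lin, Bingham, Sitter and Tang [6] proved that $m^*(n)\ge2$ for all admissible $n\ge4$, and that $m^*(n)\ge6$ for all admissible $n\ge11$. They obtained the bounds $7$, $12$, $24$ and $48$ in certain residue classes. These remain the general bounds quoted in the surveys [8] and [2, Theorem 3], the latter from 2025.

More is known for special run sizes.

* Sun, Liu and Lin [13] obtain $2^c$ columns for $n=r2^{c+1}$ and $n=r2^{c+1}+1$. Related families and multiplication theorems appear in [3, 6, 16].
* Steinberg and Lin [12] obtain $n-\log_2n$ columns for $n=2^{2^k}$.
* Rotation and orthogonal-array methods [7, 10, 14, 15] give many columns for further special run sizes, chiefly proper prime powers.

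I know of no earlier lower bound that tends to infinity along all admissible $n$.

### New results

**Theorem 1.** There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$, and let $\lambda\in\alpha_n+\mathbb Z$ with $|\lambda|\le n$. Then there is a Latin hypercube with $n$ runs and at least $n-n^{29/30}$ columns in which every two distinct columns have inner product exactly $\lambda$.

Taking $\lambda=0$ gives the main consequence.

**Corollary 2.** For every sufficiently large $n\not\equiv2\pmod4$,
$$n-n^{29/30}\le m^*(n)\le n-1 .$$

For $n\equiv2\pmod4$, (1) shows that every correlation has absolute value at least $1/(2\alpha_n)$. Yang and Liu [16] attained this minimum with $2^r$ columns for $n=2^{r+1}+2$. Taking $\lambda=1/2$ gives the following.

**Corollary 3.** For every sufficiently large $n\equiv2\pmod4$ there is a Latin hypercube with $n$ runs and at least $n-n^{29/30}$ columns whose pairwise correlations all equal $6/(n(n^2-1))$.

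The exponent has not been optimized. The threshold $n_0$ is very large, so these results do not change the tables for small $n$.

### Method

We first build an $N\times N$ matrix, with $N\sim n$, whose columns have distinct entries in $\Lambda_n$. It is a sum of three terms:

* a skew matrix $U$, which supplies the leading digits of the entries;
* a low-rank matrix $V$, which makes the entries distinct;
* a sparse matrix, which adds a freely chosen sum of four squares to the squared column norm. This removes all divisibility conditions on $n$.

The Gram matrix of the sum differs from the required one by an explicit low-rank matrix. We supply this difference exactly, using the remaining elements of $\Lambda_n$ in additional rows.

Several ingredients are borrowed. Sums of Kronecker products and stacking are used as in [6]. Placing mutually annihilating rank-one blocks in a Latin square is Kharaghani's idea [5]. Anticommuting signed permutations and quaternion arrays are standard in the theory of orthogonal designs [4]. Lemma 4 is a variant of the matrices in [13, 16], Lemma 5 uses the quadratic bent function [11], and Lemma 7 uses Prouhet's identity.

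Besides Lagrange's four-square theorem and Chebyshev's prime estimates, we use the following facts.

* For large $u$, the interval $[u-u^{0.525},u]$ contains a prime [1].
* For every odd prime $p$ there is a Hadamard matrix of order $2(p+1)$ [9].
* A complete graph of even order decomposes into perfect matchings.
* For any reals $\ell_1,\dots,\ell_8$ there is an $8\times8$ matrix $O$ with $O^TO=(\sum\ell_i^2)I$ whose columns are signed permutations of $(\ell_1,\dots,\ell_8)$. See [4] or [6, Table 2].

**Conventions.** Throughout, $n$ is large and all estimates are uniform in $\lambda$. A *level* is an element of $\Lambda_n$, and $e\in\{\frac12,1\}$ is the smallest positive level. A set $S$ is *symmetric* if $S=-S$. We write $J_r$ for the $r\times r$ all-ones matrix and $H_{2^r}=((-1)^{z\cdot z'})_{z,z'\in\mathbb F_2^r}$ for the Sylvester matrix.

## 2. Four lemmas

**Lemma 4.** For reals $\xi_0,\dots,\xi_c$ there is a matrix $T$ of order $2^c$ with
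$$T^TT=TT^T=2^c\Big(\sum_j\xi_j^2\Big)I$$
such that each row, and each column, together with its negative lists the $2^{c+1}$ sums $\pm\xi_0\pm\dots\pm\xi_c$.

*Proof.* Let $\Gamma_j$ send the basis vector indexed by $z\in\mathbb F_2^c$ to $(-1)^{z_1+\dots+z_j}$ times the basis vector indexed by $z$ with its $j$th bit flipped. The $\Gamma_j$ are skew, square to $-I$, and anticommute in pairs. Hence $T=H_{2^c}(\xi_0I+\sum_{j=1}^c\xi_j\Gamma_j)$ satisfies the displayed identity. Its entries are
$$T(z,z')=(-1)^{z\cdot z'}\Big(\xi_0+\sum_{j=1}^c(-1)^{z_j+z'_1+\dots+z'_j}\xi_j\Big).$$
When either index is fixed, the $c$ inner signs run through all patterns once. ∎

**Lemma 5.** For $c\ge1$ there is a bijection $f:\mathbb F_2^c\to\{\pm1,\pm3,\dots,\pm(2^c-1)\}$ with $f(0)=1$ that is a linear combination of nontrivial characters with integer coefficients of absolute value at most $2^{c/2}$.

*Proof.* Put $l_j=\lfloor (j-1)/2\rfloor$ and
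$$f(z)=\sum_{j=1}^c2^{j-1}(-1)^{z_j}\prod_{i=1}^{l_j}(-1)^{z_{2i-1}z_{2i}} .$$
The product in the $j$th term involves only coordinates before $z_j$. Thus the signs of the $c$ terms run through all patterns, and $f$ is a bijection.

Since $(-1)^{uv}=\frac12(1+(-1)^u+(-1)^v-(-1)^{u+v})$, the nonzero coefficients of the $j$th term are $\pm2^{j-1-l_j}$, where $0\le j-1-l_j\le j/2$. They belong to characters whose last nonzero coordinate is $j$, so different terms involve different characters. Finally, translate the argument so that $f(0)=1$. This changes only the signs of the coefficients. ∎

The next two lemmas use a simple observation.

**(P)** Suppose an interval of length $r\ge10$ in $(0,n/2]$ contains fewer than $r/10$ forbidden levels. Then every set of at most four integers with diameter at most $r/2$ has a translate consisting of non-forbidden levels of that interval.

Indeed, at least $r/2-1$ translates fit, and each forbidden level excludes at most four of them.

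**Lemma 6.** Let $t\ge2$, and let $Y$ be a symmetric integer $t\times t$ matrix with zero diagonal. Let $W$ be an integer with $|Y_{ij}|<W$ for all $i,j$, and suppose $r=10\sqrt W\le n/2$. Suppose fewer than $r/10-14t^2$ levels in $(0,r]$ are forbidden.

Then there are a set $S$ of at most $14t^2$ non-forbidden levels in $(0,r]$ and a matrix $A$, whose $t$ columns are orderings of $S\cup-S$, such that
$$A^TA+Y=W'I_t+(\sigma-W')J_t,\qquad W'=(4t-5)W,\quad \sigma=2\sum_{\ell\in S}\ell^2 .$$

*Proof.* Column $i$ will be $u+d_i$, obtained from a fixed ordering $u$ of $S\cup-S$ by disjoint transpositions. Transposing two levels at distance $a$ contributes $a^2$ to $|d_i|^2/2$.

For each pair $i<j$, write $W-Y_{ij}=2m-\varepsilon$ with $1\le m\le W$ and $\varepsilon\in\{0,1\}$. Do the following on fresh positive levels, using Lagrange's theorem.

1. Choose at most four disjoint pairs whose squared distances sum to $m$. Transpose them in both columns $i$ and $j$.
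2. If $\varepsilon=1$, choose three consecutive levels. Transpose the first two in column $i$ and the last two in column $j$.
3. Choose at most four disjoint pairs whose squared distances sum to $2W-m-\varepsilon\ge0$, and transpose them in column $i$ only. Do the same for column $j$ with new levels.

This uses at most $27\binom t2\le14t^2$ levels in total, so (P) permits every choice. Let $S$ be the set of chosen levels.

We have $\langle d_i,d_j\rangle=2m-\varepsilon=W-Y_{ij}$ and $|d_i|^2/2=2W(t-1)$. Since $|u+d_i|^2=|u|^2=\sigma$, we also have $\langle u,d_i\rangle=-|d_i|^2/2$. Hence for $i\ne j$,
$$\langle u+d_i,u+d_j\rangle=\sigma-4W(t-1)+W-Y_{ij}=\sigma-W'-Y_{ij}.\qquad∎$$

**Lemma 7.** The following holds for all large $n$. Let $g\le n/\log n$, and let $S$ be a set of levels in $(0,g]$. Suppose that for every $\rho\in[n^{0.6},g]$, at most $\rho/100$ levels in $(0,\rho]$ are missing from $S$. Let $\theta_1,\dots,\theta_D\in e^2\mathbb Z$ satisfy
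$$\theta_\nu\ge n^2/100,\qquad \sum_\nu\theta_\nu=\sum_{\ell\in S}\ell^2 .$$
Then $S$ has a partition into sets $S_\nu$ with $\sum_{\ell\in S_\nu}\ell^2=\theta_\nu$.

*Proof.* We treat the targets in increasing order. The last part is automatically correct. Consider a step at which at least two targets remain. Let $\theta$ be the current target, $S'$ the remaining set, and $\rho=\max S'$. The new part will consist of some number of the largest elements of $S'$, together with $O(\log n)$ *auxiliary* levels in $[\rho/4,\rho/2]$. Assume inductively that earlier parts have this form.

*The set $S'$ is dense below $\rho$.* Since $n^2/100\le\sum_{S'}\ell^2=O(\rho^3)$, we have $\rho\ge n^{0.6}$. A level in $(0,\rho]$ that was removed earlier must have been auxiliary, at a step whose maximum was at most $4\rho$. The parts from such steps are disjoint subsets of $(0,4\rho]$, each with sum of squares at least $n^2/100$. So there were $O(\rho^3/n^2)$ such steps, and they removed $O(\rho^3n^{-2}\log n)=o(\rho)$ auxiliary levels. Thus at most $\rho/50$ levels in $(0,\rho]$ are missing from $S'$.

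The elements of $S'$ above $\rho/2$ therefore have sum of squares at least $(\frac7{24}-\frac1{50}-o(1))\rho^3$. The other elements contribute at most $(\frac1{24}+o(1))\rho^3$. The first sum is more than half the total, so it exceeds $\theta$.

*Switches.* For $j\ge1$ put $a=2^{\lfloor(j-1)/2\rfloor}$ and $a'=2^j/a$. Then $a<a'$, $a+a'\le3\cdot2^{j/2}$, and
$$\ell^2+(\ell+a+a')^2-(\ell+a)^2-(\ell+a')^2=2^{j+1}.$$
So a translate of $\{0,a,a',a+a'\}$ splits into a light pair and a heavy pair whose sums of squares differ by $2^{j+1}$. Call it a *switch* of gain $2^{j+1}$.

Let $j_0$ be maximal with $3\cdot2^{j_0/2}\le\rho/8$, so that $2^{j_0}\asymp\rho^2$. By (P), we can choose disjoint switches in $S'\cap[\rho/4,\rho/2]$: one for each $j<j_0$, and $\lceil5\rho^2/2^{j_0+1}\rceil=O(1)$ for $j=j_0$. Every multiple of $4$ in $[0,5\rho^2]$ is the total gain of a subset of these switches. Also set aside $15$ further levels in $S'\cap[\rho/4,\rho/2]$ that lie in $e+4\mathbb Z$. Their squares lie in $e^2+4\mathbb Z$.

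*Forming the part.* Start with all the light pairs. Their sum of squares is $O(\rho^2\log n)=o(n^2)$, so the shortfall from $\theta$ is at least $5\rho^2$. Add the largest elements of $S'$, in decreasing order, until the shortfall first drops below $5\rho^2$. Only elements above $\rho/2$ are needed, and the shortfall is still at least $4\rho^2$.

The shortfall lies in $e^2\mathbb Z$. Adding at most $15$ of the levels set aside makes it a multiple of $4$. It stays nonnegative, because each of these levels has square at most $\rho^2/4$. Finally, replace suitable light pairs by heavy pairs to make the shortfall zero. ∎

## 3. Parameters

Put $\beta=\alpha_n-\lambda$. This is an integer, and $\beta=n^3/12+O(n)$. Let
$$b=\lfloor0.11\log_2n\rfloor,\qquad s=2^b,\qquad c=\lfloor0.7\log_2n\rfloor .$$
Let $u=(n-\frac12n^{29/30})/(2s^22^c)-1\asymp n^{0.08}$. Choose a prime $p_1\in[u-u^{0.525},u]$ and put $h=2(p_1+1)$. Fix a Hadamard matrix $H$ of order $h$ whose first row is all ones. Then
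$$N_0:=s^22^ch=n-\tfrac12n^{29/30}+O(n^{0.962}),$$
so $\eta:=1-N_0/n\sim\frac12n^{-1/30}$.

Let $q$ be a multiple of $16$ nearest to $s(1-\eta^3-\eta^3/\log n)$, and put
$$\kappa=1-q/s,\qquad t=qh,\qquad N=ts2^c=(1-\kappa)N_0,\qquad \Delta=st/4 .$$
Note that $2^c\Delta=N/4$. The orders of magnitude are
$$s,q\asymp n^{0.11},\quad h\asymp n^{0.08},\quad t\asymp n^{0.19},\quad \Delta\asymp n^{0.3},\quad \kappa\sim\eta^3\asymp n^{-0.1}. \tag{2}$$
With $\zeta=1-N/n=\eta+O(\eta^3)$, we have
$$\kappa-\zeta^3\sim\eta^3/\log n. \tag{3}$$
Also $n-N\sim\frac12n^{29/30}$. It therefore suffices to construct an $n\times N$ Latin hypercube with Gram matrix $\beta I_N+\lambda J_N$.

**Lemma 8.** There are even integers $\xi_0,\dots,\xi_c$ such that, with $\mu=\sum_{j=0}^c\xi_j^2$ and $g=\xi_0-N/4$:

(a) $\xi_j-2^{j-1}\Delta\in\{0,4\}$ for $1\le j\le c$;

(b) $0\le\beta-N_0\mu=O(n\Delta)$, and hence $\mu\sim n^2/12$;

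(c) $0<n/2-(g+N/2)=o(\eta^3n)$, and hence $g\sim\eta n/2$.

*Proof.* Start with $\xi_j=2^{j-1}\Delta$ for $j\ge1$. The squares of these numbers sum to $N^2/48-\Delta^2/3$. Let $\xi_0$ be the largest even integer for which the remainder $\beta/N_0-\sum_{j\ge0}\xi_j^2$ is nonnegative. Then $\xi_0\sim n/4$, and the remainder is less than $4\xi_0+4\sim n$.

For $j\ge1$, increasing $\xi_j$ by $4$ lowers the remainder by $r_j=2^{j+2}\Delta+16$. Here $r_c=N+16$ and $r_j\le2r_{j-1}$. For $j=c,c-1,\dots,1$, make this increase whenever the remainder stays nonnegative. By induction, the remainder is below $2r_j$ before step $j$ and below $r_j$ after it. It ends below $r_1=O(\Delta)$, which proves (a) and (b).

For (c), put $\xi^*=n/2-N/4$. Expanding gives the first identity below, and the choice of $\xi_0$ gives the second:
$$(\xi^*)^2+\frac{N^2}{48}=\frac{(1-\zeta^3)n^3}{12N},\qquad 
\xi_0^2+\frac{N^2}{48}=\frac{(1-\kappa)n^3}{12N}+O(n).$$
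By (3), $\xi^*-\xi_0\sim\eta^3n/(6\log n)$. Finally, $\xi^*-\xi_0=n/2-(g+N/2)$. ∎

Let $T$ be the matrix of Lemma 4 for these $\xi_j$. By Lagrange's theorem there is a quaternion $x=x_0+x_1\mathbf i+x_2\mathbf j+x_3\mathbf k$ with integer coordinates such that
$$\beta=N_0\mu+|x|^2,\qquad |x|=O(\sqrt{n\Delta})=O(n^{0.65}). \tag{4}$$

The product of the positive differences between elements of $\{0,\pm x_0,\dots,\pm x_3\}$ is at most $n^{36}$. By Chebyshev's estimates, some prime $p_0$ with $\log n<p_0=O(\log n)$ does not divide it. Put $p=p_0$ if $n$ is even and $p=2p_0$ if $n$ is odd. Then
$$\text{distinct elements of }\{0,\pm x_0,\dots,\pm x_3\}\text{ are incongruent mod }p. \tag{5}$$
Also $p(\frac12+\mathbb Z)\subset e+\mathbb Z$.

## 4. The core

### 4.1 Notation and statement

Let $G=\mathbb F_2^b\times\mathbb F_2^c$ and $\mathcal I=[q/8]\times[4]\times[2]\times[h]$, where $[r]=\{1,\dots,r\}$. Thus $|\mathcal I|=t$ and $N_0=sh|G|$. The $N$ columns are indexed by $\mathcal I\times G$. The first coordinate divides $\mathcal I$ into *blocks* of size $8h$. Put
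$$\Omega=I_{q/8}\otimes I_4\otimes J_{2h}.$$

Regard each character $\chi$ of $G$ as a $\pm1$ column vector, and put $E_\chi=\chi\chi^T$. Then
$$E_\chi^2=|G|E_\chi,\qquad E_\chi E_{\chi'}=0\ \ (\chi\ne\chi'),\qquad \sum_\chi E_\chi=|G|I .$$

Choose a set $K\subset\mathbb F_2^b$ of $q-8$ vectors, each of Hamming weight at least two. This is possible because $s-q=\kappa s\asymp n^{0.01}$ exceeds $b+1$. Call the character $(y,z)\mapsto(-1)^{k\cdot y+k'\cdot z}$ *reserved* if $k\notin K$, and let $\mathcal R$ be the set of reserved characters. The trivial character $\chi_0$ and the characters $\chi_j=(-1)^{y_j}$, $1\le j\le b$, are reserved. We call these $b+1$ characters *special*.

For a matrix $M$ with $N$ columns, define its *defect* by
$$\operatorname{def}(M)=\beta I_N+\lambda J_N-M^TM .$$
Call $M$ *regular* if all its columns are orderings of one symmetric set of levels. These levels are called *used*. For regular $M$,
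$$\text{every diagonal entry of }\operatorname{def}(M)\text{ equals }\ 2\sum_{\ell>0\text{ unused}}\ell^2. \tag{6}$$

**Proposition 9.** There is a regular matrix $M$ with
$$\operatorname{def}(M)=\sum_{\chi\in\mathcal R}(sh\mu I_t-Y_\chi)\otimes E_\chi \tag{7}$$
such that the following hold.

(i) Only $o(\eta^3n)$ levels above $g$ are unused. For $0<\rho\le g$, at most $\rho/\log n+O(t)$ levels in $(0,\rho]$ are used.

(ii) If $\chi$ is not special, then $Y_\chi=sd_\chi\Omega$ for an integer $d_\chi$, and $d_\chi=o(n^2)$ uniformly in $\chi$.

(iii) If $\chi$ is special, then $Y_\chi=\delta_\chi J_t+Y'_\chi$, where $Y'_\chi$ is a symmetric integer matrix with zero diagonal. Both $\delta_\chi$ and the entries of $Y'_\chi$ are $O(n^{1.6})$. If $\chi\ne\chi_0$, then $\delta_\chi$ is an even integer.

The rest of this section proves the proposition.

### 4.2 The sparse term and the skew term

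Let $\mathsf L_a$ and $\mathsf R_a$ be the $4\times4$ matrices of left and right multiplication by a quaternion $a$. Every $\mathsf L_a$ commutes with every $\mathsf R_{a'}$. Both kinds are skew for purely imaginary quaternions, and
$$\mathsf R_a^T\mathsf R_{a'}+\mathsf R_{a'}^T\mathsf R_a=2\langle a,a'\rangle I_4 .$$
Put
$$Z_0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad Z_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Z_2=\begin{pmatrix}0&-1\\1&0\end{pmatrix},$$
and define
$$X'=I_{q/8}\otimes\mathsf R_{x-x_0}\otimes Z_0,\qquad X=(x_0I_q+X')\otimes I_h .$$
Then $X'$ is skew and $X^TX=|x|^2I_t$. The matrix $X$ vanishes outside the diagonal blocks. Each of its columns has at most four nonzero entries, all among the $\pm x_i$.

Decompose the complete graph on $[q/8]$ into $q/8-1$ perfect matchings, and orient all edges. Form the $q-8$ matrices
$$B\otimes\mathsf L_a\otimes Z_r,\qquad a\in\{1,\mathbf i,\mathbf j,\mathbf k\},\quad r\in\{1,2\},$$
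where $B$ is the $0/1$ adjacency matrix of one of the oriented matchings. Label them $P_k$, $k\in K$. We have $B^2=0$ and $B^TB+BB^T=I$, and $Z_0$ anticommutes with $Z_1$ and $Z_2$. Therefore:

* $P_k^2=0$ and $P_k^TP_k+P_kP_k^T=I_q$;
* $P_k$ and $P_k^T$ anticommute with $X'$;
* each $P_k-P_k^T$ is a signed permutation matrix, and the supports of all the $P_k$ and $P_k^T$ partition the positions outside the diagonal $8\times8$ blocks.

Thus any $i,i'\in\mathcal I$ in different blocks determine a unique $k(i,i')\in K$. For fixed $i'$, each $k\in K$ arises from exactly $h$ indices $i$.

For $k\in\mathbb F_2^b$ let $C_k=((-1)^{k\cdot(y+y')})_{y,y'}$. Then $C_k^2=sC_k$, and $C_kC_l=0$ for $k\ne l$. Define the $N\times N$ matrices
$$U=\sum_{k\in K}\big(P_k\otimes H\otimes C_k\otimes T-P_k^T\otimes H^T\otimes C_k\otimes T^T\big),\qquad \widetilde X=X\otimes I_{|G|}.$$
The matrix $U$ is skew and anticommutes with $X'\otimes I$. Together with the identities for $P_k$ and $C_k$, this gives
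$$U^T\widetilde X+\widetilde X^TU=0,\qquad 
U^TU=sh\mu\,I_t\otimes\sum_{k\in K}C_k\otimes2^cI=sh\mu\,I_t\otimes\sum_{\chi\notin\mathcal R}E_\chi. \tag{8}$$

### 4.3 The low-rank term

We define functions $v_{ii'}$ on $G$ and put
$$V\big((i,\gamma),(i',\gamma')\big)=v_{ii'}(\gamma+\gamma').$$

*Different blocks.* For each $k\in K$, discard one coordinate at which $k$ is nonzero. List the other coordinates as $j_1,\dots,j_{b-1}$, and set
$$w_k(y)=\sum_{l=1}^{b-1}2^{l-1}(-1)^{y_{j_l}} .$$
Then
$$y\mapsto\big((-1)^{k\cdot y},w_k(y)\big)\text{ is a bijection onto }\{\pm1\}\times\{\pm1,\pm3,\dots,\pm(\tfrac s2-1)\}. \tag{9}$$
For each $i'$, assign the $t-8h$ numbers
$$\pm(js+e-\tfrac12)\pm\tfrac12\qquad(1\le j\le(t-8h)/4,\ \text{independent signs})$$
bijectively to the indices $i$ outside the block of $i'$. Call them $a_{ii'}$, and set
$$v_{ii'}(y,z)=a_{ii'}+w_{k(i,i')}(y).$$

*The same block.* Let $\omega=1+\mathbf i+\mathbf j+\mathbf k$ and $F=I_{q/8}\otimes\mathsf R_\omega\otimes J_{2h}$. The entries of $F$ in the diagonal blocks are $\pm1$. Since $Z_0J_2=J_2$, we have $X^TF=I_{q/8}\otimes\mathsf R_x^T\mathsf R_\omega\otimes J_{2h}$. Hence
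$$F^TF=8h\,\Omega,\qquad X^TF+F^TX=2\langle x,\omega\rangle\,\Omega. \tag{10}$$
For each $i'$, let $a_{ii'}$ run through $\Lambda_{8h}$ as $i$ runs through the block of $i'$. With $f$ from Lemma 5, set
$$v_{ii'}(y,z)=p\Big[a_{ii'}+4hF_{ii'}\Big(\sum_{j=1}^b2^{j-1}(-1)^{y_j}+sf(z)\Big)\Big].$$

In both cases $v_{ii'}$ involves only special characters and characters depending on $z$ alone. All of these are reserved. Thus
$$V=\sum_{\chi\in\mathcal R}V_\chi\otimes E_\chi,$$
where $V_\chi(i,i')$ is the coefficient of $\chi$ in $v_{ii'}$. Since $C_kC_l=0$ for $k\in K$ and $l\notin K$, we get $U^TV=0$.

### 4.4 The levels

Fix a column $(i',y',z')$ of $M_0=U+V+\widetilde X$.

*Rows $(i,y,z)$ with $i$ outside the block of $i'$.* Here $\widetilde X$ vanishes. With $k=k(i,i')$, the entry is
$$\pm(-1)^{k\cdot(y+y')}\,T^\circ(z,z')+w_k(y+y')+a_{ii'} ,$$
where the sign and the choice of $T^\circ\in\{T,T^T\}$ depend only on $i,i'$. By (9) and Lemma 4, these entries list all sums of one element from each of
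$$\{\pm\xi_0\pm\dots\pm\xi_c\},\qquad \{\pm(js+e-\tfrac12):1\le j\le(t-8h)/4\},\qquad \Lambda_s .$$

By Lemma 8(a), the elements of the first set lie within $4c$ of the respective centres $\pm\xi_0+m\Delta$, where $m$ is odd and $|m|<2^c$. The sums from the last two sets are distinct and have absolute value at most $\Delta-2sh+s/2<\Delta-4c$. The open intervals of radius $\Delta$ about the centres are disjoint and lie in $\pm(g,g+N/2)$.

Hence these $N-8N/q$ entries are distinct. They lie in $e+\mathbb Z$, so they are levels by Lemma 8(c). They form a symmetric set that does not depend on the column.

*Rows $(i,y,z)$ with $i$ in the block of $i'$.* Here $U$ vanishes. The function $\sum_j2^{j-1}(-1)^{y_j}+sf(z)$ takes each odd integer value in $(-|G|,|G|)$ once. So the entries of $V$ in these rows list $p\Lambda_{8h|G|}$. They are mutually congruent modulo $p$, so by (5) they remain distinct when $\widetilde X$ is added. The resulting entries lie in $e+\mathbb Z$ and have size $O(n^{0.89}\log n)=o(g)$. They are therefore levels, and they differ from the entries in the other rows.

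*Making the matrix regular.* We have shown that each column of $M_0$ has distinct entries, and that its level set arises from one fixed symmetric set $S_0$ by at most four replacements. A replacement changes $v_{ii'}(0)$ into $v_{ii'}(0)+X_{ii'}$, so the level set depends only on $i'$. Since $f(0)=1$, both numbers are $O(phs+|x|)=O(n^{0.65})$.

Let $S_1$ consist of $S_0$, all the new levels, and their negatives. Each column of $M_0$ misses exactly $|S_1|-N\le8t$ elements of $S_1$, all of size $O(n^{0.65})$. List these elements in column $i'$ of a matrix $A_0$ with $t$ columns, and put
$$M=\begin{pmatrix}M_0\\A_0\otimes\chi_0^T\end{pmatrix}.$$
This matrix is regular. The number of unused levels above $g$ is at most
$$(n/2-g+1)-(N/2-4N/q)=o(\eta^3n),$$
by Lemma 8(c) and (2). The used levels in $(0,g]$ lie in $p\Lambda_{8h|G|}$, with $O(t)$ exceptions. Since $p>\log n$, this proves (i).

### 4.5 The defect

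Equations (4) and (8), together with $U^TV=0$, give (7) with
$$Y_\chi=|G|V_\chi^TV_\chi+X^TV_\chi+V_\chi^TX\qquad(\chi\ne\chi_0).$$
For $\chi_0$ the same expression has the additional term $A_0^TA_0-\lambda J_t$.

Suppose $\chi$ is not special. Then $V_\chi=4phs\phi F$, where $\phi$ is zero or a coefficient of $f$. In either case $\phi\in\mathbb Z$ and $|\phi|\le2^{c/2}$. By (10), $Y_\chi=sd_\chi\Omega$ with
$$d_\chi=128\,p^2h^3s|G|\phi^2+8ph\phi\langle x,\omega\rangle=O(n^{1.86}\log^2n).$$
This proves (ii).

Suppose $\chi$ is special. The entries of $V_\chi$ are $O(\Delta)$, so those of $Y_\chi$ are
$$O\big(N\Delta^2+|x|\Delta+tn^{1.3}+n\big)=O(n^{1.6}).$$

For $\chi=\chi_j$ with $j\ge1$, the matrix $V_\chi$ is integral. In the diagonal blocks it equals $2^{j+1}phF$. Outside them, each column contains the coefficient of $(-1)^{y_j}$ in $w_k$ exactly $h$ times for each $k\in K$. So all columns of $V_\chi$ have the same norm. Since $X$ is block diagonal, (10) shows that every diagonal entry of $X^TV_\chi+V_\chi^TX$ equals $2^{j+2}ph\langle x,\omega\rangle$. Thus $Y_\chi$ is an integer matrix with constant even diagonal, as (iii) requires.

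It remains to treat $\chi_0$. Since $M$ is regular and $\beta\in\mathbb Z$, (1) shows that $\operatorname{def}(M)$ has constant diagonal and that all its entries are congruent modulo $1$. Its principal submatrix on $\mathcal I\times\{0\}$ is $\sum_{\chi\in\mathcal R}(sh\mu I_t-Y_\chi)$. Every term with $\chi\ne\chi_0$ is integral with constant diagonal. So $Y_{\chi_0}$ has a constant diagonal $\delta_{\chi_0}$, and all its entries are congruent to $\delta_{\chi_0}$ modulo $1$. This proves (iii) and Proposition 9. ∎

## 5. Completion: proof of Theorem 1

We append rows to $M$, keeping it regular, until all levels are used and the defect is zero. Put $\mathcal E=2e^2\mathbb Z$. This group contains all even integers, and it contains $2\ell^2$ for every level $\ell$.

### Step 1: remove the unstructured part of the defect

Choose a multiple $W$ of $2sh$ with $W\asymp n^{1.6}$ that exceeds the absolute value of every entry of every $Y'_\chi$. For each special $\chi$ in turn, apply Lemma 6 to $Y'_\chi$, forbidding the levels already used. Here $r\asymp n^{0.8}<g$, and at most $r/\log n+O(t^2\log n)=o(r)$ levels in $(0,r]$ are forbidden. So the lemma applies, giving a matrix $A_\chi$ and a number $\sigma_\chi$ with
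$$\sigma_\chi\in\mathcal E,\qquad \sigma_\chi=O(t^2W)=O(n^{1.98}).$$

Append the rows of $A_\chi\otimes\chi^T$. The level set of $A_\chi$ is symmetric, so regularity is preserved. The coefficient of $E_\chi$ in the defect is now
$$B_\chi=\begin{cases}(sh\mu-W')I_t-(\delta_\chi+\sigma_\chi-W')J_t,&\chi\text{ special},\\[2pt] sh\mu I_t-sd_\chi\Omega,&\chi\in\mathcal R\text{ not special}.\end{cases}$$
Here $W'=(4t-5)W=O(n^{1.79})$ is a multiple of $2sh$.

### Step 2: write the defect in terms of sign vectors

Let $H'$ consist of $q/8$ columns of $H_{s/8}$. Let $u^T$ run through the $sh$ rows of $H'\otimes H_8\otimes H$, where $H_8=H_4\otimes H_2$. Then:

* the sum of all the $uu^T$ is $shI_t$;
* the first row has $uu^T=J_t$;
* the sum of $uu^T$ over the $s/2$ rows that use the first row of $H_2$ and the first row of $H$ is $(s/2)\Omega$.

Hence each $B_\chi$ is a weighted sum of the matrices $uu^T$. For nonspecial $\chi$, the weights are $\mu$ and $\mu-2d_\chi$. For special $\chi$, they are $\mu-W'/(sh)$, except that the first is further reduced by $\delta_\chi+\sigma_\chi-W'$.

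List the vectors $u\otimes\chi$ as $v_1,\dots,v_D\in\{\pm1\}^N$, where
$$D=sh|\mathcal R|=sh(s-q+8)2^c\ge\kappa N_0\sim\eta^3n .$$
The defect is then
$$\sum_{\nu=1}^D\tau_\nu v_\nu v_\nu^T,\qquad \tau_\nu=\big(\tfrac1{12}+o(1)\big)n^2\ \text{ uniformly in }\nu. \tag{11}$$
All weights lie in $\mathcal E$, except possibly the one involving $\delta_{\chi_0}$. By (6), their sum lies in $\mathcal E$. So that weight lies in $\mathcal E$ too.

### Step 3: use the remaining large levels

Each $v_\nu$ has the form $u_1\otimes u_2\otimes u_3\otimes\chi$, where $u_1^T,u_2^T,u_3^T$ are rows of $H',H_8,H$ respectively. Varying only $u_2$ divides the indices $\nu$ into $D/8$ *octets*.

There are $o(\eta^3n)=o(D)$ unused levels above $g$, so we can give each its own octet. For each such level $\ell_1$, choose seven fresh unused levels $\ell_2,\dots,\ell_8\in[g/2,g]$ that lie in $\ell_1+4\mathbb Z$. This is possible because only $o(g)$ levels in that interval have been used, and only $o(g)$ more are needed in total.

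Let $O$ be the $8\times8$ orthogonal design on $\ell_1,\dots,\ell_8$. Append the rows of
$$u_1^T\otimes O\otimes u_3^T\otimes\chi^T$$
and of its negative. Every column receives the levels $\pm\ell_1,\dots,\pm\ell_8$. The Gram matrix increases by
$$2\Big(\sum_i\ell_i^2\Big)\,u_1u_1^T\otimes I_8\otimes u_3u_3^T\otimes E_\chi
=\frac14\Big(\sum_i\ell_i^2\Big)\sum_{\nu\in\text{octet}}v_\nu v_\nu^T .$$
So each weight in the octet falls by $\frac14\sum\ell_i^2\le(\frac1{16}+o(1))n^2$.

The eight integers $\ell_i/e$ are congruent modulo $4$. Their squares are therefore congruent modulo $8$, and the sum of the squares is divisible by $8$. Thus $\frac14\sum\ell_i^2\in\mathcal E$.

After this step all levels above $g$ are used. The defect still has the form $\sum_\nu\tau_\nu v_\nu v_\nu^T$, now with
$$\tau_\nu\in\mathcal E,\qquad \tau_\nu\ge\big(\tfrac1{48}-o(1)\big)n^2\ge n^2/50 .$$

### Step 4: use the remaining small levels

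Let $S\subset(0,g]$ be the set of unused positive levels. We have $g\le n/\log n$. For $\rho\in[n^{0.6},g]$, Proposition 9(i) and Step 1 account for at most $\rho/\log n+O(t^2\log n)=o(\rho)$ used levels in $(0,\rho]$. Step 3 adds none if $\rho<g/2$, and $o(g)=o(\rho)$ otherwise. By (6),
$$\sum_\nu\tau_\nu/2=\sum_{\ell\in S}\ell^2 .$$

Lemma 7 therefore applies with $\theta_\nu=\tau_\nu/2$. It partitions $S$ into sets $S_\nu$ with $2\sum_{\ell\in S_\nu}\ell^2=\tau_\nu$. For each $\nu$ and each $\ell\in S_\nu$, append the two rows $\ell v_\nu^T$ and $-\ell v_\nu^T$. These rows add exactly $\sum_\nu\tau_\nu v_\nu v_\nu^T$ to the Gram matrix. Finally, if $0$ is an unused level, append a zero row.

In the resulting matrix $L$, every column contains every element of $\Lambda_n$ exactly once, and
$$L^TL=\beta I_N+\lambda J_N .$$
Since $N\ge n-n^{29/30}$, Theorem 1 follows. ∎

## References

1. R. C. Baker, G. Harman and J. Pintz, The difference between consecutive primes, II. *Proc. London Math. Soc.* 83 (2001), 532–562.
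2. X. Deng, L. Kang and C. D. Lin, Design of experiments for emulations: a selective review from a modeling perspective. arXiv:2505.09596 (2025).
3. S. D. Georgiou and I. Efthimiou, Some classes of orthogonal Latin hypercube designs. *Statist. Sinica* 24 (2014), 101–120.
4. A. V. Geramita and J. Seberry, *Orthogonal Designs: Quadratic Forms and Hadamard Matrices*. Marcel Dekker, 1979.
5. H. Kharaghani, New class of weighing matrices. *Ars Combin.* 19 (1985), 69–72.
6. C. D. Lin, D. Bingham, R. R. Sitter and B. Tang, A new and flexible method for constructing designs for computer experiments. *Ann. Statist.* 38 (2010), 1460–1477.
7. C. D. Lin, R. Mukerjee and B. Tang, Construction of orthogonal and nearly orthogonal Latin hypercubes. *Biometrika* 96 (2009), 243–247.
8. C. D. Lin and B. Tang, Latin hypercubes and space-filling designs. In *Handbook of Design and Analysis of Experiments*, CRC Press, 2015. arXiv:2203.06334.
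9. R. E. A. C. Paley, On orthogonal matrices. *J. Math. and Phys.* 12 (1933), 311–320.
10. F. Pang, M.-Q. Liu and D. K. J. Lin, A construction method for orthogonal Latin hypercube designs with prime power levels. *Statist. Sinica* 19 (2009), 1721–1728.
11. O. S. Rothaus, On "bent" functions. *J. Combin. Theory Ser. A* 20 (1976), 300–305.
12. D. M. Steinberg and D. K. J. Lin, A construction method for orthogonal Latin hypercube designs. *Biometrika* 93 (2006), 279–288.
13. F. Sun, M.-Q. Liu and D. K. J. Lin, Construction of orthogonal Latin hypercube designs with flexible run sizes. *J. Statist. Plann. Inference* 140 (2010), 3236–3242.
14. F. Sun and B. Tang, A general rotation method for orthogonal Latin hypercubes. *Biometrika* 104 (2017), 465–472.
15. L. Wang, F. Sun, D. K. J. Lin and M.-Q. Liu, Construction of orthogonal symmetric Latin hypercube designs. *Statist. Sinica* 28 (2018), 1503–1520.
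16. J. Yang and M.-Q. Liu, Construction of orthogonal and nearly orthogonal Latin hypercube designs from orthogonal designs. *Statist. Sinica* 22 (2012), 433–442.
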